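\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mP}{\mathbb{P}}

\begin{document}

\title{\bf Tight paths with common ends in a hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tight theta hypergraph $\Theta^r_{k,t}$ is the $r$-uniform hypergraph formed by $t$ internally disjoint tight paths of length $k$ that start at the same $(r-1)$-tuple and end at the same $(r-1)$-tuple. For $r=2$, Faudree and Simonovits proved that its Tur\'an number is $O(n^{1+1/k})$. We prove that in every uniformity
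\[
\ex(n,\Theta^r_{k,t})=O\big(n^{r-1+\frac{2r(r-1)}{k-r+2}}\big).
\]
The excess of the exponent over $r-1$ is optimal up to a factor depending only on $r$. Conlon conjectured a bound of this form for tight cycles, where the best known exponent has an additional logarithmic factor. We do not prove his conjecture: our theorem gives the conjectured bound for the cycle in which one half is traversed in the opposite direction. We also extend the theorem, with the same exponent, to tight subdivisions of all layered digraphs.
\end{abstract}

\section{Introduction}

We call an $r$-uniform hypergraph an {\it $r$-graph}, and we write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The {\it Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $r$-graph on $n$ vertices with no copy of $H$. Implicit constants in asymptotic notation may depend on the forbidden hypergraph.

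Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. Faudree and Simonovits \cite{FS} showed that the same bound holds for the theta graph, which consists of $t$ internally disjoint paths of length $k$ joining two vertices. Conlon \cite{Conlon} showed that this is tight when $t$ is large. In a related direction, Kostochka and Pyber \cite{KP} proved that $n^{1+\epsilon}$ edges force a subdivision of $K_t$ of bounded order. O.~Janzer \cite{OJ} proved the bound $O(n^{1+1/k})$ for the graph obtained from any multigraph by replacing its edges with paths of even length $k$.

We study the corresponding problem for tight paths. A {\it tight path of length $k$} in an $r$-graph is a sequence of distinct vertices $v_1,\ldots,v_{k+r-1}$ in which every $r$ consecutive vertices form an edge. It goes {\it from} the ordered tuple $(v_1,\ldots,v_{r-1})$ {\it to} the ordered tuple $(v_{k+1},\ldots,v_{k+r-1})$, and its {\it internal vertices} are $v_r,\ldots,v_k$.

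Let $D$ be a loopless directed multigraph and let $k\geq r$. The {\it tight subdivision} $D^r_k$ is the following $r$-graph. Replace the vertices of $D$ with pairwise disjoint ordered $(r-1)$-tuples. Then replace each arc $xy$ with a tight path of length $k$ from the tuple of $x$ to the tuple of $y$, using new internal vertices for every arc. When $D$ consists of $t$ parallel arcs, we call $D^r_k$ the {\it tight theta hypergraph} and denote it by $\Theta^r_{k,t}$.

The usual deletion argument gives $\ex(n,H)=\Omega(n^{r-\frac{v(H)-r}{e(H)-1}})$ for every $r$-graph $H$ with at least two edges. Since $D^r_k$ has $k\,e(D)$ edges and $(r-1)v(D)+(k-r+1)e(D)$ vertices, we obtain the following.

\begin{proposition}\label{lower}
Let $k\geq r\geq 2$ and let $D$ be a loopless directed multigraph with at least one arc. Then
\[
\ex(n,D^r_k)=\Omega\Big(n^{r-1+\frac{(r-1)(e(D)-v(D)+1)}{k\,e(D)-1}}\Big).
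\]
In particular, $\ex(n,\Theta^r_{k,t})=\Omega\big(n^{r-1+\frac{(r-1)(t-1)}{tk-1}}\big)$.
\end{proposition}

Upper bounds have mostly been sought for the {\it tight cycle} $C^r_\ell$, whose edges are the sets of $r$ consecutive vertices in a cyclic order of $\ell$ vertices. Sudakov and Tomon \cite{ST} showed that $n^{r-1+o(1)}$ edges force a tight cycle of some length, and Letzter \cite{Letzter} improved this to $O(n^{r-1}(\log n)^5)$. For a cycle of prescribed length, Conlon conjectured that the deletion argument gives the right order for the excess of the exponent over $r-1$.

\begin{conjecture}[Conlon, see \cite{ST}]\label{conlon}
For every $r\geq 3$ there is a constant $c$ such that $\ex(n,C^r_\ell)=O(n^{r-1+c/\ell})$ whenever $\ell>r$ is divisible by $r$.
\end{conjecture}

The closest earlier results lose a logarithmic factor. Fang \cite{Fang} recently proved that
\[
\ex(n,C^r_\ell)=O\big(n^{r-1+2(r-1)^2\log(\ell/r)/\ell}\big)
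\]
for these $\ell$. Before that, Tomon \cite{Tomon} considered cycles that need not be tight. He showed, for instance, that a $3$-graph with $n^{2+\epsilon}$ edges contains a triangulated cylinder on $O(\frac1\epsilon\log\frac1\epsilon)$ vertices.

The cycle $C^r_{2k}$ is the tight subdivision of two opposite arcs, and $\Theta^r_{k,2}$ is the tight subdivision of two parallel arcs. These are the same graph when $r=2$, so both are natural extensions of the even cycle. The Faudree--Simonovits theorem and Conjecture \ref{conlon} therefore lead to the following question.

\begin{question}\label{question}
For each $r\geq 3$, is there a constant $c$ such that $\ex(n,\Theta^r_{k,t})=O(n^{r-1+c/k})$ for all $k\geq r$ and $t\geq 2$?
\end{question}

Our main result, Theorem \ref{theta}, shows that the answer is yes. Together with Proposition \ref{lower}, it determines the excess of the exponent over $r-1$ up to a factor depending only on $r$. In Theorem \ref{layered} we prove the same upper bound for $D^r_k$ whenever $D$ is layered and $k\geq 2r-2$. This gives a theorem of Kostochka--Pyber type for tight paths. A layered digraph has no directed cycle, and Conjecture \ref{conlon} itself remains open.

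\section{Overview}

Suppose that every $(r-1)$-set that lies in an edge lies in at least $d$ edges. If $d^k$ is much larger than $n^{r-1}$, then many tight paths of length $k$ have the same ends. The difficulty is that they may all pass through a common vertex. In a graph, such a vertex cuts the paths into shorter ones and one can use induction. A single vertex does not cut a tight path when $r\geq 3$.

We run a random tight walk and ask, for each of its vertices, whether that vertex can be predicted from an earlier and a later $(r-1)$-tuple of the walk. A telescoping product shows that few vertices are predictable. In particular, each residue class modulo $r$ contains the position of an unpredictable vertex. However, we need all internal vertices of a segment to be unpredictable at the same time, and a union bound over the $k$ positions is too weak for this.

Instead we use a Ramsey-type lemma. Colour the segments of a given length with a bounded number of colours. Then, with probability bounded away from zero, a segment has the same colour as many of its consecutive shifts by multiples of $r$. We take the colour of a segment to be its set of unpredictable positions. Along a monochromatic run, one unpredictable position in each residue class makes every position unpredictable.

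The probability given by the lemma is very small, but it depends only on $r$, on the lengths involved and on the number of colours. In particular it does not depend on the threshold in the definition of predictability, so we can choose that threshold afterwards.

\section{Random tight walks}

From now on $r\geq 2$ is fixed. The {\it degree} $\deg_G(S)$ of an $(r-1)$-set $S$ is the number of edges of $G$ that contain it.

\begin{definition}
An $r$-graph $G$ is {\it $d$-full} if it is $r$-partite, it has at least one edge, and every $(r-1)$-set has degree $0$ or at least $d$.
\end{definition}

\begin{lemma}\label{full}
Let $d>0$. Every $n$-vertex $r$-graph with more than $r^rdn^{r-1}$ edges has a $d$-full subhypergraph.
\end{lemma}

\begin{proof}
By taking a random partition, we find an $r$-partite subhypergraph with at least an $r!/r^r$ fraction of the edges, hence with more than $dn^{r-1}$ edges. As long as some $(r-1)$-set has positive degree less than $d$, delete the edges containing it. Each $(r-1)$-set is used at most once, so some edge survives.
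\end{proof}

Let $G$ be a $d$-full $r$-graph with parts $V_1,\ldots,V_r$, where indices of parts are read modulo $r$. The {\it random tight walk} in $G$ is the sequence $X_1,X_2,\ldots$, with $X_i\in V_i$, defined as follows. The set $\{X_1,\ldots,X_r\}$ is a uniformly random edge. For $i>r$, given $X_1,\ldots,X_{i-1}$, the vertex $X_i$ is chosen uniformly from the vertices that form an edge with $X_{i-r+1},\ldots,X_{i-1}$. We put
\[
e_i=\{X_i,\ldots,X_{i+r-1}\}\quad(i\geq1),\qquad
S_i=(X_{i+1},\ldots,X_{i+r-1})\quad(i\geq 0).
\]
Thus the step from $S_{i-1}$ to $S_i$ uses the edge $e_i$, drops $X_i$ and appends $X_{i+r-1}$.

The sequence $(S_i)$ is a Markov chain. The edge $e_{i+1}$ is obtained from $e_i$ by resampling one vertex uniformly, so by induction every $e_i$ is uniformly distributed. It follows that the law of the walk does not change when all indices are shifted by a multiple of $r$. For $i>r$ there are at least $d$ choices for $X_i$, and therefore
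\begin{equation}\label{distinct}
\mP(X_1,\ldots,X_j\text{ are not all distinct})\leq j^2/d.
\end{equation}

The next lemma says that the walk has a reasonable chance of staying in any dense set of edges.

\begin{lemma}\label{stay}
If $A\subseteq E(G)$ and $|A|\geq\alpha\, e(G)$, where $\alpha>0$, then
\[
\mP(e_1,\ldots,e_{r+1}\in A)\geq \Big(\frac{\alpha}{2r}\Big)^{r+1}.
\]
\end{lemma}

\begin{proof}
Start with $A'=A$. As long as some $(r-1)$-set $S$ satisfies $0<\deg_{A'}(S)<\frac{\alpha}{2r}\deg_G(S)$, remove from $A'$ the edges containing $S$. We remove at most $\frac{\alpha}{2r}\sum_S\deg_G(S)=\frac\alpha2 e(G)$ edges in total. Hence at the end $\mP(e_1\in A')\geq\alpha/2$. Given any history with $e_i\in A'$, we have $e_{i+1}\in A'$ with probability at least $\alpha/(2r)$.
\end{proof}

\section{Monochromatic runs}

For $j\geq 0$ let $Y_j=e_{jr+1}=\{X_{jr+1},\ldots,X_{jr+r}\}$. Then $(Y_j)$ is a stationary Markov chain on $E(G)$, and it determines the whole walk. The constants in this section depend on $r$ and on the listed parameters, but not on $G$, on $d$ or on the colouring.

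For sequences of independent random variables, a statement like Lemma \ref{runs} below is known; see Alon and Feldheim \cite{AF}. Our chain is not independent, and it need not be reversible. The proof of the first lemma is a probabilistic form of the classical argument that turns an arc-colouring of a digraph into a vertex-colouring by sets of colours \cite{HE,PR}.

\begin{lemma}\label{pair}
For all integers $w\geq 0$ and $s\geq 1$ there is $c_1(w,s)>0$ such that every colouring $\chi$ of $E(G)^{w+1}$ with at most $s$ colours satisfies
\[
\mP\big(\chi(Y_0,\ldots,Y_w)=\chi(Y_1,\ldots,Y_{w+1})\big)\geq c_1(w,s).
\]
\end{lemma}

\begin{proof}
We use induction on $w$. For $w=0$, Lemma \ref{stay} applied to a largest colour class shows that we may take $c_1(0,s)=(2rs)^{-(r+1)}$.

Let $w\geq1$. Put $c=c_1(w-1,2^s)$ and $\theta=c/(2s)$. For each possible value $y$ of $(Y_0,\ldots,Y_{w-1})$, let $\psi(y)$ be the set of colours $\gamma$ such that
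\[
\mP\big(\chi(Y_0,\ldots,Y_w)=\gamma\mid (Y_0,\ldots,Y_{w-1})=y\big)\geq\theta.
\]
For all other $y\in E(G)^w$ let $\psi(y)=\emptyset$. Then $\psi$ is a colouring with at most $2^s$ colours. By the induction hypothesis, $\psi(Y_0,\ldots,Y_{w-1})=\psi(Y_1,\ldots,Y_w)$ with probability at least $c$. By the definition of $\psi$, the probability that $\chi(Y_0,\ldots,Y_w)\notin\psi(Y_0,\ldots,Y_{w-1})$ is at most $s\theta=c/2$. Hence, with probability at least $c/2$,
\begin{equation}\label{inlist}
\chi(Y_0,\ldots,Y_w)\in\psi(Y_1,\ldots,Y_w).
\end{equation}

Condition on values of $Y_0,\ldots,Y_w$ that satisfy \eqref{inlist}. By the Markov property and stationarity, $\chi(Y_1,\ldots,Y_{w+1})$ takes each value in $\psi(Y_1,\ldots,Y_w)$ with probability at least $\theta$. One of these values is $\chi(Y_0,\ldots,Y_w)$. So we may take $c_1(w,s)=c\theta/2$.
\end{proof}

To obtain long runs we refine the colouring by the length of the run that is likely to follow, as in the proof of the Gallai--Roy theorem.

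\begin{lemma}\label{runs}
For all integers $w\geq 0$ and $s,N\geq 1$ there is $c_2(w,s,N)>0$ with the following property. Let $W_j=(Y_j,\ldots,Y_{j+w})$. Then every colouring $\chi$ of $E(G)^{w+1}$ with at most $s$ colours satisfies
\[
\mP\big(\chi(W_0)=\chi(W_1)=\cdots=\chi(W_N)\big)\geq c_2(w,s,N).
\]
\end{lemma}

\begin{proof}
Note that $(W_j)$ is a stationary Markov chain. Put
\[
\theta=\frac{c_1(w,s(N+1))}{2(N+1)}.
\]
For each possible value $z$ of $W_0$ and each $0\leq j\leq N$, let
\[
f_j(z)=\mP\big(\chi(W_0)=\cdots=\chi(W_j)\mid W_0=z\big).
\]
Let $\lambda(z)$ be the largest $j\leq N$ with $f_j(z)\geq\theta^j$. It exists because $f_0(z)=1$. For all other $z\in E(G)^{w+1}$ put $\lambda(z)=0$.

Apply Lemma \ref{pair} to the colouring $(\chi,\lambda)$. It shows that for some $j\in\{0,\ldots,N\}$ the event
\[
F=\{\chi(W_0)=\chi(W_1)\text{ and }\lambda(W_0)=\lambda(W_1)=j\}
\]
has probability at least $2\theta$. Given values of $W_0,W_1$ for which $F$ holds, we have $\chi(W_1)=\cdots=\chi(W_{j+1})$ with probability $f_j(W_1)\geq\theta^j$. Therefore
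\begin{equation}\label{longer}
\mP\big(\lambda(W_0)=j\text{ and }\chi(W_0)=\cdots=\chi(W_{j+1})\big)\geq 2\theta^{j+1}.
\end{equation}

If $j<N$, then $f_{j+1}(z)<\theta^{j+1}$ whenever $\lambda(z)=j$. The left side of \eqref{longer} is then at most $\theta^{j+1}$, a contradiction. Hence $j=N$, and \eqref{longer} shows that we may take $c_2(w,s,N)=2\theta^{N+1}$.
\end{proof}

\section{Theta hypergraphs}

In this section and the next we fix $k\geq r$ and put
\begin{equation}\label{qm}
q=\Big\lfloor\frac{k+r+1}{2r}\Big\rfloor,\qquad m=rq.
\end{equation}
Then $q\geq 1$, $q\geq\frac{k-r+2}{2r}$ and $2m-r-1\leq k$. We write $[m]=\{1,\ldots,m\}$.

Let $U$ and $V$ be random variables with finitely many values. We write $p(U\mid V)$ for the random variable that equals $\mP(U=u\mid V=v)$ when $U=u$ and $V=v$. It measures how well the observed value of $U$ is predicted by $V$. For example, since $e_i$ is uniformly distributed, the walk in a $d$-full $r$-graph satisfies
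\begin{equation}\label{onestep}
p(S_i\mid S_{i-1})\leq 1/d\qquad\text{and}\qquad p(S_{i-1}\mid S_i)\leq 1/d.
\end{equation}

We need two standard estimates.

\begin{lemma}\label{tails}
Let $U,V,V'$ be random variables with finitely many values, and let $\eta>0$.
\begin{enumerate}
\item[\rm(a)] The probability that $p(U\mid V,V')<\eta\,p(U\mid V)$ is at most $\eta$.
\item[\rm(b)] If $U$ takes at most $K$ values, then the probability that $p(U\mid V)<\eta/K$ is at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
An outcome $(u,v,v')$ that satisfies the inequality in (a) has probability less than $\eta\,\mP(V=v,V'=v')\,\mP(U=u\mid V=v)$. The sum of this bound over all triples is $\eta$. An outcome $(u,v)$ that satisfies the inequality in (b) has probability less than $\eta\,\mP(V=v)/K$, and the sum of this bound over all pairs is at most $\eta$.
\end{proof}

For the next two lemmas, let $0<\eta<1$ and let $G$ be a $d$-full $r$-graph on at most $n$ vertices, where
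\begin{equation}\label{degree}
d\geq\eta^{-(r+3)}n^{(r-1)/q}.
\end{equation}
For $u\geq0$ define the random sets
\begin{align*}
A_u&=\{a\in[m]:\ p(X_{ur+a+r-1}\mid S_{ur+a-1},S_{ur+m})\leq\eta^2\},\\
B_u&=\{b\in[m]:\ p(X_{ur+b}\mid S_{ur},S_{ur+b})\leq\eta^2\}.
\end{align*}

\begin{lemma}\label{residues}
With probability at least $1-2(m+1)\eta$, each of $A_0$ and $B_0$ meets every residue class modulo $r$.
\end{lemma}

\begin{proof}
For $a\in[m]$ let
\[
\rho_a=\frac{p(S_m\mid S_a)}{p(S_m\mid S_{a-1})}=\frac{p(S_m\mid S_{a-1},S_a)}{p(S_m\mid S_{a-1})},
\]
where the second equality is the Markov property. The product $\rho_1\cdots\rho_m$ telescopes to $1/p(S_m\mid S_0)$. By Lemma \ref{tails}, with probability at least $1-(m+1)\eta$ we have
\begin{equation}\label{typical}
\rho_a\geq\eta\ \text{ for all }a\in[m]\qquad\text{and}\qquad\rho_1\cdots\rho_m\leq\eta^{-1}n^{r-1}.
\end{equation}

Given $S_{a-1}$, the variables $S_a$ and $X_{a+r-1}$ determine each other. So Bayes' rule and \eqref{onestep} give
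\[
p(X_{a+r-1}\mid S_{a-1},S_m)=\rho_a\,p(S_a\mid S_{a-1})\leq\rho_a/d.
\]
Hence $\rho_a>\eta^2d$ for every $a\notin A_0$. Suppose that \eqref{typical} holds and that $A_0$ misses a residue class. That class has $q$ members in $[m]$, so by \eqref{degree},
\[
\rho_1\cdots\rho_m>(\eta^2d)^q\eta^m\geq\eta^{-(r+1)q+rq}\,n^{r-1}\geq\eta^{-1}n^{r-1}.
\]
This contradicts \eqref{typical}.

For $B_0$ we reverse time. Let $\sigma_b=p(S_0\mid S_{b-1})/p(S_0\mid S_b)$ for $b\in[m]$. The numerator equals $p(S_0\mid S_{b-1},S_b)$, and $\sigma_1\cdots\sigma_m=1/p(S_0\mid S_m)$. Thus \eqref{typical} holds for the $\sigma_b$ with probability at least $1-(m+1)\eta$. Moreover,
\[
p(X_b\mid S_0,S_b)=\sigma_b\,p(S_{b-1}\mid S_b)\leq\sigma_b/d.
\]
The same calculation now applies.
\end{proof}

\begin{definition}
For $s\geq0$, let $P_s=(X_{s+1},\ldots,X_{s+k+r-1})$ be the segment of the walk from $S_s$ to $S_{s+k}$. We call $P_s$ {\it $\eta$-spread} if its vertices are distinct and
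\[
p(X_i\mid S_s,S_{s+k})\leq\eta\qquad\text{for all }s+r\leq i\leq s+k.
\]
\end{definition}

The following lemma is the main step. It is important that the constant $c$ does not depend on $\eta$.

\begin{lemma}\label{spread}
For every integer $M\geq0$ there are $c>0$ and $\eta_0\in(0,1)$, depending only on $r$, $k$ and $M$, with the following property. If $0<\eta\leq\eta_0$ and \eqref{degree} holds, then with probability at least $c$ the vertices $X_1,\ldots,X_{M+k+r-1}$ are distinct and all of $P_0,\ldots,P_M$ are $\eta$-spread.
\end{lemma}

\begin{proof}
Since $m$ is a multiple of $r$, it is enough to prove the statement with all indices increased by $m$. So we consider the segments $P_s$ with $m\leq s\leq m+M$. Put $N=m+M+k$.

Let $W_u=(Y_u,\ldots,Y_{u+q})$. This tuple determines $S_{ur},\ldots,S_{ur+m}$, and hence it determines $(A_u,B_u)$. The law of the walk is invariant under shifts by $r$, so there is a single function $\chi$ with $\chi(W_u)=(A_u,B_u)$ for all $u$. It takes at most $4^m$ values, whatever $\eta$ is. By Lemma \ref{runs}, with probability at least $c_2=c_2(q,4^m,N)$ we have
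\begin{equation}\label{constant}
A_0=A_1=\cdots=A_N\qquad\text{and}\qquad B_0=B_1=\cdots=B_N.
\end{equation}

Call a quadruple $(s,i,x,y)$ of integers {\it relevant} if
\[
m\leq s\leq m+M,\qquad s+r\leq i\leq s+k,\qquad s\leq x<y\leq s+k,
\]
and $x+1\leq i\leq y+r-1$. The last condition says that $X_i$ is an entry of one of $S_x,\ldots,S_y$. For a relevant quadruple the Markov property gives
\[
p(X_i\mid S_x,S_y)=p(X_i\mid S_s,S_{s+k},S_x,S_y).
\]
So by Lemma \ref{tails}(a), the inequality
\begin{equation}\label{monotone}
p(X_i\mid S_s,S_{s+k})\leq\eta^{-1}p(X_i\mid S_x,S_y)
\end{equation}
fails with probability at most $\eta$. There are at most $(M+1)(k+1)^3$ relevant quadruples.

Consider the event that
\begin{itemize}
\item \eqref{constant} holds,
\item $A_0$ and $B_0$ meet every residue class modulo $r$,
\item \eqref{monotone} holds for every relevant quadruple, and
\item $X_{m+1},\ldots,X_{m+M+k+r-1}$ are distinct.
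\end{itemize}
By Lemma \ref{residues}, by \eqref{distinct} and by the inequality $1/d\leq\eta$, this event has probability at least
\[
c_2-\big(2(m+1)+(M+1)(k+1)^3+(M+k+r)^2\big)\eta.
\]
We put $c=c_2/2$ and choose $\eta_0$ so that the last expression is at least $c$ for $\eta\leq\eta_0$.

Suppose that the event occurs. Fix $s$ and $i$ with $m\leq s\leq m+M$ and $s+r\leq i\leq s+k$. In view of \eqref{monotone}, it suffices to find a relevant quadruple $(s,i,x,y)$ with $p(X_i\mid S_x,S_y)\leq\eta^2$. We distinguish two cases.

\medskip
\noindent{\bf Case 1.} $i\geq s+m$.
\medskip

Choose $b\in B_0$ with $b\equiv i\pmod r$, and write $i=ur+b$. Then $0\leq u\leq N$, so $b\in B_u$. This means that $p(X_i\mid S_x,S_y)\leq\eta^2$ for $x=i-b$ and $y=i$. We have $s\leq i-m\leq x<i$ and $y\leq s+k$. So the quadruple is relevant.

\medskip
\noindent{\bf Case 2.} $i\leq s+m-1$.
\medskip

Choose $a\in A_0$ with $a\equiv i-r+1\pmod r$, and write $i-r+1=ur+a$. Since $i-r+1>m$, we again have $0\leq u\leq N$, so $a\in A_u$. This means that $p(X_i\mid S_x,S_y)\leq\eta^2$ for $x=i-r$ and $y=ur+m$. We have $x\geq s$. Also $y=i-r+1+m-a$, and therefore
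\[
i-r+1\leq y\leq i-r+m\leq s+2m-r-1\leq s+k.
\]
So the quadruple is relevant in this case as well.
\end{proof}

\begin{definition}
A pair $(\mathbf x,\mathbf y)$ of ordered $(r-1)$-tuples is {\it $h$-rich} in $G$ if, for every set $Z$ of at most $h$ vertices, $G$ contains a tight path of length $k$ from $\mathbf x$ to $\mathbf y$ with no internal vertex in $Z$.
\end{definition}

\begin{lemma}\label{rich}
For all $s\geq0$, $h\geq1$ and $\eta>0$, the probability that $P_s$ is $\eta$-spread while $(S_s,S_{s+k})$ is not $h$-rich is at most $hk\eta$.
\end{lemma}

\begin{proof}
Condition on $(S_s,S_{s+k})=(\mathbf x,\mathbf y)$, where $(\mathbf x,\mathbf y)$ is not $h$-rich. Let $Z$ be a set of at most $h$ vertices that shows this. If $P_s$ is $\eta$-spread, then it is a tight path from $\mathbf x$ to $\mathbf y$. So $X_i=z$ for some $z\in Z$ and some $i$ with $s+r\leq i\leq s+k$, and this pair $(i,z)$ satisfies
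\[
\mP(X_i=z\mid S_s=\mathbf x,\ S_{s+k}=\mathbf y)\leq\eta.
\]
There are at most $hk$ such pairs, and the lemma follows from the union bound.
\end{proof}

We can now answer Question \ref{question}.

\begin{theorem}[Main theorem]\label{theta}
Let $k\geq r\geq2$ and $t\geq2$, and let $q$ be as in \eqref{qm}. Then
\[
\ex(n,\Theta^r_{k,t})=O\big(n^{r-1+\frac{r-1}{q}}\big)=O\big(n^{r-1+\frac{2r(r-1)}{k-r+2}}\big).
\]
\end{theorem}

\begin{proof}
Let $c$ and $\eta_0$ be given by Lemma \ref{spread} with $M=0$. Put $h=tk$, and fix $\eta\in(0,\eta_0]$ with $hk\eta<c$. Let $d=\eta^{-(r+3)}n^{(r-1)/q}$. By Lemma \ref{full}, an $n$-vertex $r$-graph with more than $r^rdn^{r-1}$ edges has a $d$-full subhypergraph $G$.

By Lemmas \ref{spread} and \ref{rich}, the pair $(S_0,S_k)$ is $h$-rich with probability at least $c-hk\eta>0$. So $G$ has an $h$-rich pair $(\mathbf x,\mathbf y)$. Choose $t$ tight paths of length $k$ from $\mathbf x$ to $\mathbf y$ one after another, each time letting $Z$ be the set of internal vertices of the earlier paths. We always have $|Z|\leq h$, and the paths form a copy of $\Theta^r_{k,t}$.
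\end{proof}

For $k\geq 2r$ we have $k-r+2>k/2$. Combining Theorem \ref{theta} with Proposition \ref{lower}, we obtain the following.

\begin{corollary}\label{order}
Let $r\geq2$, $k\geq 2r$ and $t\geq2$. Then, for all sufficiently large $n$,
\[
n^{r-1+\frac{r-1}{2k}}\leq\ex(n,\Theta^r_{k,t})\leq n^{r-1+\frac{4r(r-1)}{k}}.
\]
\end{corollary}

\section{A generalization to subdivisions}

We call a directed multigraph {\it layered} if its vertex set can be partitioned into sets $U_0,\ldots,U_L$ so that every arc goes from $U_j$ to $U_{j+1}$ for some $j$. For example, a bipartite multigraph becomes layered when all its edges are directed from one side to the other. We show that the exponent in Theorem \ref{theta} works for every layered digraph. The tuples that represent the vertices of the digraph will be found by the following standard inequality, which goes back to Erd\H{o}s \cite{Erdos}.

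\begin{lemma}\label{box}
Let $R_0,\ldots,R_L$ be independent random variables with finitely many values, and let $\mathcal G$ be a set with $\mP((R_0,\ldots,R_L)\in\mathcal G)=\gamma$. For each $j$ let $R_j^1,\ldots,R_j^t$ be copies of $R_j$, all these copies being independent. Then, with probability at least $\gamma^{t^{L+1}}$, we have $(R_0^{a_0},\ldots,R_L^{a_L})\in\mathcal G$ for all $a_0,\ldots,a_L\in[t]$.
\end{lemma}

\begin{proof}
Replace the variables by their $t$ copies one at a time. When $R_j$ is replaced, the conditional probability of the current event, given all the other variables, is raised to the power $t$. By Jensen's inequality, the new probability is at least the $t$-th power of the old one.
\end{proof}

\begin{theorem}\label{layered}
Let $r\geq2$ and $k\geq 2r-2$, and let $q$ be as in \eqref{qm}. For every layered directed multigraph $D$,
\[
\ex(n,D^r_k)=O\big(n^{r-1+\frac{r-1}{q}}\big)=O\big(n^{r-1+\frac{2r(r-1)}{k-r+2}}\big).
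\]
\end{theorem}

\begin{proof}
Let $U_0,\ldots,U_L$ be the layers of $D$. Put $t=\max_j|U_j|$ and $h=v(D^r_k)$. Let $c$ and $\eta_0$ be given by Lemma \ref{spread} with $M=Lk$. Fix $\eta\in(0,\eta_0]$ such that
\begin{equation}\label{etachoice}
Lhk\eta\leq c/2\qquad\text{and}\qquad (L+1)t^2r\eta<(c/2)^{t^{L+1}}.
\end{equation}
By Lemma \ref{full}, it suffices to find $D^r_k$ in every $d$-full $r$-graph $G$ on at most $n$ vertices, where $d=\eta^{-(r+3)}n^{(r-1)/q}$.

Consider the random tight walk in $G$. Put $T=(S_0,S_k,\ldots,S_{(L+1)k})$ and, for $0\leq j\leq L$,
\[
R_j=S_{jk+r-1}=(X_{jk+r},\ldots,X_{jk+2r-2}).
\]
Since $k\geq2r-2$, the entries of $R_j$ occupy internal positions of $P_{jk}$. By the Markov property, $R_0,\ldots,R_L$ are conditionally independent given $T$. For the same reason, every entry $X_i$ of $R_j$ satisfies $p(X_i\mid T)=p(X_i\mid S_{jk},S_{(j+1)k})$.

Call a value of $(T,R_0,\ldots,R_L)$ {\it good} if
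\begin{enumerate}
\item[(i)] the tuples $R_0,\ldots,R_L$ are pairwise disjoint,
\item[(ii)] the pair $(R_j,R_{j+1})$ is $h$-rich for each $0\leq j<L$, and
\item[(iii)] every entry $X_i$ of every $R_j$ satisfies $p(X_i\mid T)\leq\eta$.
\end{enumerate}
The event in Lemma \ref{spread} implies (i) and (iii). It also implies that the segment $P_{jk+r-1}$, which goes from $R_j$ to $R_{j+1}$, is $\eta$-spread for each $j<L$. So by Lemma \ref{rich} and \eqref{etachoice}, the value is good with probability at least $c-Lhk\eta\geq c/2$.

Now sample $T$. Then, for each $j$, sample $R_j^1,\ldots,R_j^t$ from the conditional law of $R_j$ given $T$, making all these choices independently. We apply Lemma \ref{box} conditionally on $T$ and then use Jensen's inequality. This shows that, with probability at least $(c/2)^{t^{L+1}}$,
\begin{equation}\label{allgood}
(T,R_0^{a_0},\ldots,R_L^{a_L})\text{ is good for all }a_0,\ldots,a_L\in[t].
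\end{equation}

Fix $j$ and $a\neq b$. Different coordinates of $R_j$ lie in different parts of $G$, so $R_j^a$ and $R_j^b$ can meet only by agreeing in some coordinate. Condition on values of $T$ and $R_j^a$ for which the entries of $R_j^a$ satisfy (iii). Then $R_j^b$ agrees with $R_j^a$ in a given coordinate with probability at most $\eta$. Hence the probability that \eqref{allgood} holds and $R_j^a$ meets $R_j^b$ is at most $r\eta$.

By \eqref{etachoice} and the union bound, there is an outcome in which \eqref{allgood} holds and, for each $j$, the tuples $R_j^1,\ldots,R_j^t$ are pairwise disjoint. By (i), all the tuples $R_j^a$ are then pairwise disjoint. By (ii), every pair $(R_j^a,R_{j+1}^b)$ is $h$-rich.

Represent the vertices of $U_j$ by distinct tuples among $R_j^1,\ldots,R_j^t$. Treat the arcs of $D$ one at a time. For each arc, choose a tight path of length $k$ between the corresponding tuples whose internal vertices avoid all representing tuples and all earlier paths. At most $h$ vertices have to be avoided, so such a path exists. The result is a copy of $D^r_k$.
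\end{proof}

Let $\vec K_{t,t}$ be the complete bipartite graph with all edges directed from one side to the other. Given $0<\epsilon\leq1$, we apply Theorem \ref{layered} with $k=\lceil 2r^2/\epsilon\rceil+r-2$. Then $\frac{2r(r-1)}{k-r+2}<\epsilon$, and the subdivision has
\[
2t(r-1)+t^2(k-r+1)\leq 3r^2t^2/\epsilon
\]
vertices. This gives the following analogue of the theorem of Kostochka and Pyber.

\begin{corollary}
Let $r,t\geq2$ and $0<\epsilon\leq1$. If $n$ is sufficiently large, then every $n$-vertex $r$-graph with at least $n^{r-1+\epsilon}$ edges contains a tight subdivision of $\vec K_{t,t}$ on at most $3r^2t^2/\epsilon$ vertices.
\end{corollary}

\section{Concluding remarks}

Conjecture \ref{conlon} concerns directed cycles, and our method does not reach them. Lemma \ref{runs} produces long walks with uniform behaviour, but it gives no way of closing them up. Indeed, the common colour may record that some function of the edges increases strictly from each $Y_j$ to $Y_{j+1}$, and then no monochromatic run returns to its starting point.

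For large $k$ and $t$, the upper and lower bounds on the excess of the exponent of $\Theta^r_{k,t}$ differ by a factor of about $2r$. We lose a factor $r$ in Lemma \ref{residues}, where all predictable positions might lie in one residue class. We lose a factor $2$ in Lemma \ref{spread}, where the two halves of a segment are handled separately. For graphs, the lower bound gives the right limit as $t\to\infty$.

\begin{question}
Is it true that $\ex(n,\Theta^r_{k,t})=O(n^{r-1+(r-1)/k})$ for all $k\geq r\geq3$ and $t\geq2$?
\end{question}

Finally, we would like to know whether a bound $O(n^{r-1+c/k})$, with $c$ depending only on $r$, holds for $D^r_k$ whenever $D$ is acyclic and $k$ is a multiple of $r$. The transitive triangle is the first case that Theorem \ref{layered} does not cover.

\begin{thebibliography}{99}

\bibitem{AF} N. Alon, O. N. Feldheim: A note on general sliding window processes, \emph{Electron. Commun. Probab.} \textbf{19} (2014).

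\bibitem{BS} J. A. Bondy, M. Simonovits: Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{Conlon} D. Conlon: Graphs with few paths of prescribed length between any two vertices, \emph{Bull. Lond. Math. Soc.} \textbf{51} (2019), 1015--1021.

\bibitem{Erdos} P. Erd\H{o}s: On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{Fang} C. Fang: On the Tur\'an numbers of tight cycles, arXiv:2612.45113.

\bibitem{FS} R. J. Faudree, M. Simonovits: On a class of degenerate extremal graph problems, \emph{Combinatorica} \textbf{3} (1983), 83--93.

\bibitem{HE} C. C. Harner, R. C. Entringer: Arc colorings of digraphs, \emph{J. Combin. Theory Ser. B} \textbf{13} (1972), 219--225.

\bibitem{OJ} O. Janzer: The extremal number of longer subdivisions, \emph{Bull. Lond. Math. Soc.} \textbf{53} (2021), 108--118.

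\bibitem{KP} A. Kostochka, L. Pyber: Small topological complete subgraphs of ``dense'' graphs, \emph{Combinatorica} \textbf{8} (1988), 83--86.

\bibitem{Letzter} S. Letzter: Hypergraphs with no tight cycles, \emph{Proc. Amer. Math. Soc.} \textbf{151} (2023), 455--462.

\bibitem{PR} S. Poljak, V. R\"odl: On the arc-chromatic number of a digraph, \emph{J. Combin. Theory Ser. B} \textbf{31} (1981), 190--198.

\bibitem{ST} B. Sudakov, I. Tomon: The extremal number of tight cycles, \emph{Int. Math. Res. Not.} (2022), 9663--9684.

\bibitem{Tomon} I. Tomon: Robust (rainbow) subdivisions and simplicial cycles, \emph{Advances in Combinatorics} (2024), Paper No.~1.

\end{thebibliography}

\end{document}
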